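\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\aA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of the existence of random attractors\\ for evolution equations with fractional Brownian noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Gao, Garrido-Atienza and Schmalfu{\ss}: a semilinear parabolic equation with nonlinear multiplicative fractional noise, $H\in(1/2,1)$, has a unique random attractor if the covariance of the noise has small trace. The orbits of the linear semigroup have finite $2$-variation, which is enough for Young integration against such a noise. In the first part of the article we derive from this fact well-posedness, compactness and a growth estimate on unit time intervals. In the second part Birkhoff's theorem turns that estimate into an absorbing ball. The proof uses no stopping times, fractional derivatives, weighted H\"older spaces or Gronwall lemmas.
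\end{abstract}

\noindent{\bf Key words.} Young integrals; pathwise mild solutions; random dynamical systems; fractional Brownian motion; random attractors.

\smallskip
\noindent{\bf AMS subject classifications.} 37L55, 60H15, 60G22, 35R60.

\section{Introduction}

This article concerns the long-time behavior of the equation
\begin{equation}\label{eq}
du=Au\,dt+F(u)\,dt+G(u)\,d\omega,\qquad u(0)=x,
\end{equation}
in a Hilbert space $V$. Here $-A$ is positive and self-adjoint with compact inverse, $G$ may grow linearly, and $\omega$ is a $V$-valued fractional Brownian motion (fBm) with Hurst parameter $H>1/2$ and covariance $Q$. Gao {\it et al.} \cite{GGS} proved, for $F\equiv0$, that \eqref{eq} has a unique random attractor if $\tr Q$ is small, and remarked that a drift with a small Lipschitz constant can be added. We prove this theorem, drift included, under the condition
\begin{equation}\label{small}
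\frac{c_F}{\lambda_1}+\frac{c_{DG}\sqrt{\tr Q}}{\lambda_1^{H}}<\kappa_H .
\end{equation}
Here $c_F$ and $c_{DG}$ are Lipschitz constants of $F$ and $G$, $\lambda_1$ is the first eigenvalue of $-A$, and $\kappa_H>0$ depends only on $H$.

The proof in \cite{GGS} builds on the solution theory of Chen {\it et al.} \cite{CGGS}, which uses fractional derivatives in weighted H\"older spaces. It samples the solution at stopping times of the noise, obtains an attractor for the sampled system from a special Gronwall lemma, transfers this attractor to continuous time, and estimates the density of the stopping times. Stopping times are also used for rougher noise by Yang {\it et al.} \cite{YLZ} and by Cao and Gao \cite{CG}. The simplest related argument that we know is that of Duc and Hong \cite{DH} for ordinary Young equations, and from it we take the plan of estimating the solution on unit intervals and then applying Birkhoff's theorem. They use greedy times inside each interval, together with a continuous and a discrete Gronwall lemma. Their criterion contains the norm of $A$, so it does not apply to \eqref{eq}. Blessing Neam\c{t}u and Seitz \cite{BS} carry out this plan for rough parabolic equations with bounded $G$, by means of greedy times, controlled rough paths and a singular Gronwall lemma.

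Our simplification comes from the choice of the path space. The orbit $t\mapsto S(t)x$ of the semigroup generated by $A$ need not be H\"older continuous at zero. This is the reason for the weights in \cite{CGGS} and for the singular sewing map of Addona {\it et al.} \cite{ALT}. However, the $2$-variation of the orbit is at most $|x|$, and Young's condition $1/2+H>1$ is exactly our assumption on $H$. Hence $\int G(u)\,d\omega$ is an ordinary Young integral for every initial value in $V$, and the semigroup can be inserted afterwards by an integration by parts. Moreover, the semigroup is a contraction in $V$, so the resulting short-time estimate can be iterated along an equidistant partition without losing a constant at each step.

We do not claim these ingredients separately as new. The bound for the orbits is an elementary spectral estimate of the kind used for square functions in ergodic theory \cite{JOR}. Integration by parts is a standard way to treat convolutions with H\"older paths, see for instance Saef and Stannat \cite{SS}. Mild Young equations go back to Maslowski and Nualart \cite{MN} and Gubinelli {\it et al.} \cite{GLT}, and they have been studied in $p$-variation spaces, for spatially regularizing $G$, by Blessing Neam\c{t}u {\it et al.} \cite{BGL}. The passage from an absorbing set to the attractor is the classical one of Crauel and Flandoli \cite{CF} and Flandoli and Schmalfu{\ss} \cite{FS}. We include it because it is short.

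The article has two parts. The first, Sections 2 and 3, treats a fixed H\"older path and includes the proof of well-posedness. The second, Section 4, treats the fBm and ends with the main result, Theorem \ref{main}. Apart from textbook functional analysis, we use only Young's inequality, Kolmogorov's continuity criterion, the ergodicity of the fBm and Birkhoff's theorem. The Appendix is not needed for the proof. It checks that our solutions and our attractor are those of \cite{GGS}, and compares the hypotheses.

\section{Preliminaries}

Throughout, $(V,(\cdot,\cdot),|\cdot|)$ is a separable real Hilbert space, and $L_2(V)$ is the space of Hilbert--Schmidt operators on $V$.

\subsection{Random dynamical systems}

Let $(\theta_t)_{t\in\R}$ be a measurable, measure preserving flow on a probability space $(\Omega,\mathcal F,P)$. A {\em continuous random dynamical system} is a measurable map $\varphi:\R^+\times\Omega\times V\to V$ which is continuous in its last variable and is a {\em cocycle}:
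\[
\varphi(0,\omega,x)=x,\qquad \varphi(t+s,\omega,x)=\varphi(t,\theta_s\omega,\varphi(s,\omega,x))
\]
for all $s,t\ge0$, $\omega\in\Omega$ and $x\in V$.

For nonempty $D,D'\subset V$ put $|D|=\sup_{x\in D}|x|$ and $\dist(D,D')=\sup_{x\in D}\inf_{y\in D'}|x-y|$. A family of nonempty closed sets $D(\omega)$ is a {\em random set} if $\omega\mapsto\dist(z,D(\omega))$ is measurable for each $z\in V$. A random variable $R>0$ is {\em tempered} if $\log^+R(\theta_t\omega)=o(|t|)$ as $t\to\pm\infty$, for every $\omega$. A random set is tempered if $|D(\omega)|\le R(\omega)$ for such an $R$.

A {\em random attractor} is a tempered random set $\aA$ with compact values such that
\[
\varphi(t,\omega,\aA(\omega))=\aA(\theta_t\omega)\quad(t\ge0),\qquad
\lim_{t\to\infty}\dist\big(\varphi(t,\theta_{-t}\omega,D(\theta_{-t}\omega)),\aA(\omega)\big)=0
\]
for every $\omega\in\Omega$ and every tempered random set $D$. There is at most one, since two random attractors are invariant and attract each other.

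\subsection{Young integrals for integrands of finite $2$-variation}

For a path $u$ with values in a Banach space $E$ we write
\[
\hn{u}_{\beta,s,t}=\sup_{s\le q<r\le t}\frac{|u(r)-u(q)|}{(r-q)^\beta},\qquad
[u]_{s,t}=\sup_{s=t_0<\dots<t_n=t}\Big(\sum_k|u(t_{k+1})-u(t_k)|^2\Big)^{1/2}.
\]
Let $W_h(E)$ be the Banach space of continuous paths $u:[0,h]\to E$ with finite norm
\[
\|u\|=|u(0)|+[u]_{0,h}.
\]
Clearly $\sup_t|u(t)|\le\|u\|$ and $[u]_{0,h}\le\sqrt h\,\hn{u}_{1/2,0,h}$.

Fix $\gamma\in(1/2,1)$. We use the following case of Young's theorem \cite{Y}; see \cite[Theorem 1.16]{LCL} for Banach spaces. If $Y\in W_h(L_2(V))$ and $\omega:[0,h]\to V$ is $\gamma$-H\"older continuous, then $Z(t)=\int_0^tY\,d\omega$ exists as a limit of Riemann--Stieltjes sums, and
\begin{equation}\label{young0}
|Z(t)-Z(s)-Y(s)(\omega(t)-\omega(s))|\le C_\gamma[Y]_{s,t}\hn{\omega}_{\gamma,s,t}(t-s)^\gamma,
\end{equation}
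where $C_\gamma$ depends only on $\gamma$. In particular, with $c_\gamma=1+C_\gamma$,
\begin{equation}\label{young}
\hn{Z}_{\gamma,0,h}\le c_\gamma\|Y\|\,\hn{\omega}_{\gamma,0,h}.
\end{equation}
By the Cauchy--Schwarz inequality and $2\gamma>1$, the sum of the right hand sides of \eqref{young0} over a partition tends to zero with the mesh. Hence $\int f\,dZ=\int fY\,d\omega$ for every real $C^1$ function $f$.

\section{Evolution equations with a H\"older continuous driving path}

We assume that $-A$ is self-adjoint and strictly positive with compact inverse. Let $(e_i)$ be an orthonormal basis of eigenvectors, with eigenvalues $0<\lambda_1\le\lambda_2\le\cdots$, and let $S(t)=e^{tA}$. The space $V_{1/2}=D((-A)^{1/2})$, with norm $|(-A)^{1/2}\cdot|$, is compactly embedded in $V$. Since $y^ae^{-y}\le1$ for $y\ge0$ and $0<a\le2$,
\begin{equation}\label{S}
|S(t)x|\le e^{-\lambda_1t}|x|,\qquad |(-A)^aS(t)x|\le t^{-a}|x|\quad(0<a\le2).
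\end{equation}
The map $F:V\to V$ is Lipschitz with constant $c_F$. The map $G:V\to L_2(V)$ is Fr\'echet differentiable, and $DG$ is bounded by $c_{DG}$ and Lipschitz with constant $c_{D^2G}$. This covers every $C^2$ map $G$ with bounded first and second derivatives. We may take $c_F,c_{DG}>0$, because the inequality \eqref{small} is strict.

It is convenient to change units. For $a>0$, the function $u(t/\lambda_1)/a$ solves \eqref{eq} with the data
\begin{equation}\label{scale}
\frac{A}{\lambda_1},\qquad \frac{F(a\,\cdot)}{a\lambda_1},\qquad \frac{G(a\,\cdot)}{a\,c_{DG}},\qquad c_{DG}\,\omega(\cdot/\lambda_1).
\end{equation}
Choosing $a$ large, we can and do assume that
\begin{equation}\label{units}
\lambda_1=1,\qquad c_{DG}=1,\qquad \|G(0)\|_{L_2(V)}\le1,\qquad |F(0)|\le c_F .
\end{equation}

In this section $\omega:\R\to V$ is $\gamma$-H\"older continuous on compact intervals, $\omega(0)=0$, and $\theta_t\omega=\omega(t+\cdot)-\omega(t)$.

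\subsection{Estimates of the mild integral}

We start with the observation that determines the path space.

\begin{lemma}\label{orbit}
For $x\in V$ and $h>0$ we have $[S(\cdot)x]_{0,h}\le|x|$. Hence $\|S(\cdot)x\|\le2|x|$.
\end{lemma}

\begin{proof}
For any partition,
\[
\sum_k|S(t_{k+1})x-S(t_k)x|^2=\sum_i(x,e_i)^2\sum_k\big(e^{-\lambda_it_k}-e^{-\lambda_it_{k+1}}\big)^2\le|x|^2,
\]
because for each $i$ the differences are nonnegative and their sum is at most one.
\end{proof}

For a $\gamma$-H\"older path $Z:[0,h]\to V$ with $Z(0)=0$, put $Z_i=(Z,e_i)$. We define $w(t)=\int_0^tS(t-r)\,dZ(r)$ by its coordinates, the Riemann--Stieltjes integrals $w_i(t)=\int_0^te^{-\lambda_i(t-r)}\,dZ_i(r)$.

\begin{lemma}\label{conv}
The path $w$ takes values in $V$, and for $1/2\le\beta<\gamma$,
\[
\hn{w}_{\beta,0,h}\le\frac{3h^{\gamma-\beta}}{\gamma-\beta}\hn{Z}_{\gamma,0,h},\qquad
|w(h)|_{V_{1/2}}\le\frac{3h^{\gamma-1/2}}{\gamma-1/2}\hn{Z}_{\gamma,0,h}.
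\]
\end{lemma}

\begin{proof}
Extend $Z$ by zero to negative times. This does not change $N=\hn{Z}_{\gamma,0,h}$. Integration by parts gives $w_i(t)=Z_i(t)-\int_0^h\lambda_ie^{-\lambda_ir}Z_i(t-r)\,dr$, that is,
\[
w(t)=S(h)Z(t)-\int_0^hAS(r)\big(Z(t)-Z(t-r)\big)\,dr,\qquad 0\le t\le h.
\]
By \eqref{S} the integrand is bounded by $Nr^{\gamma-1}$ in $V$ and by $Nr^{\gamma-3/2}$ in $V_{1/2}$, while $|S(h)Z(h)|_{V_{1/2}}\le Nh^{\gamma-1/2}$. This proves the second estimate. For $s<t$,
\[
|Z(t)-Z(t-r)-Z(s)+Z(s-r)|\le2N\min\{r,t-s\}^\gamma\le2Nr^{\gamma-\beta}(t-s)^\beta .
\]
Thus $|w(t)-w(s)|\le N(t-s)^\gamma+2N(t-s)^\beta\int_0^hr^{\gamma-\beta-1}dr$, which gives the first estimate.
\end{proof}

For $u\in W_h(V)$ we have $G(u)\in W_h(L_2(V))$, so we can set
\[
Z_u(t)=\int_0^tF(u)\,dr+\int_0^tG(u)\,d\omega,\qquad I(u)(t)=\int_0^tS(t-r)\,dZ_u(r).
\]
A {\em solution} of \eqref{eq} on $[0,h]$ is a path $u\in W_h(V)$ with $u=S(\cdot)x+I(u)$. By the remark after \eqref{young}, this is the usual mild equation
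\begin{equation}\label{mild}
u(t)=S(t)x+\int_0^tS(t-r)F(u(r))\,dr+\int_0^tS(t-r)G(u(r))\,d\omega(r),
\end{equation}
read coordinate by coordinate. The additivity of the scalar integrals gives the {\em splitting property}: for $0<s<h$, a path $u$ is a solution on $[0,h]$ if and only if it is one on $[0,s]$ and $u(s+\cdot)$ is a solution on $[0,h-s]$ with driving path $\theta_s\omega$ and initial value $u(s)$.

From now on $c$ denotes the constant $9c_\gamma/(\gamma-1/2)$.

\begin{lemma}\label{est}
Let $h\le1$ and $X\ge c\,(c_F+\hn{\omega}_{\gamma,0,h})$. Then, for $u,v\in W_h(V)$,
\begin{gather}
\|I(u)\|\le\tfrac13X\sqrt h\,(1+\|u\|),\qquad |I(u)(h)|_{V_{1/2}}\le\tfrac13X(1+\|u\|),\label{I1}\\
\|I(u)-I(v)\|\le\tfrac13X\sqrt h\,\big(1+c_{D^2G}\max\{\|u\|,\|v\|\}\big)\|u-v\|.\label{I2}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{units}, $\|G(u)\|\le1+\|u\|$ and $\sup_t|F(u(t))|\le c_F(1+\|u\|)$. Hence \eqref{young} gives
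\[
\hn{Z_u}_{\gamma,0,h}\le c_\gamma(c_F+\hn{\omega}_{\gamma,0,h})(1+\|u\|),
\]
and \eqref{I1} follows from Lemma \ref{conv} with $\beta=1/2$.

Next, $G(u)-G(v)=L(u-v)$, where $L(t)=\int_0^1DG(\sigma u(t)+(1-\sigma)v(t))\,d\sigma$. The operators $L(t)$ have norm at most one, and $[L]_{0,h}\le c_{D^2G}\max\{\|u\|,\|v\|\}$. Therefore
\[
\|G(u)-G(v)\|\le(1+[L]_{0,h})\|u-v\|,\qquad \sup_t|F(u(t))-F(v(t))|\le c_F\|u-v\|.
\]
The same argument, applied to $Z_u-Z_v$, now gives \eqref{I2}.
\end{proof}

\subsection{The cocycle generated by \eqref{mild}}

The next lemma is the only a priori estimate that we need. It gives both global existence and the absorbing ball.

\begin{lemma}\label{growth}
Let $u$ be a solution on $[0,t]$, where $t\le1$, and let $X\ge c\,(c_F+\hn{\omega}_{\gamma,0,t})$. Then
\begin{equation}\label{key}
|u(t)|\le e^{4(X+X^2)}\big(1+e^{-t}|x|\big).
\end{equation}
\end{lemma}

\begin{proof}
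Let $h\le t$ be such that $\eps:=X\sqrt h\le1$. On $[0,h]$, Lemma \ref{orbit} and \eqref{I1} give
$\|I(u)\|\le\frac\eps3(1+2|x|+\|I(u)\|)$, and so
\begin{equation}\label{step}
\|u-S(\cdot)x\|=\|I(u)\|\le\eps(1+|x|).
\end{equation}
Since $e^h\le3$, it follows that
\[
|u(h)|\le(e^{-h}+\eps)|x|+\eps\le e^{3\eps-h}|x|+\eps .
\]
Now take $n=\lfloor X^2\rfloor+1$ and $h=t/n$. Then $\eps\le1$ and $n\eps\le X\sqrt n\le X+X^2$. By the splitting property the last inequality applies on each of the $n$ intervals $[kh,(k+1)h]$. Hence
\[
|u(t)|\le e^{3n\eps-t}|x|+n\eps\,e^{3n\eps}\le e^{4n\eps}\big(e^{-t}|x|+1\big).\qedhere
\]
\end{proof}

We give the set of driving paths the $\sigma$-algebra generated by the evaluations $\omega\mapsto\omega(t)$.

\begin{theorem}\label{wp}
For every $\omega$ and every $x\in V$ there is a unique solution $t\mapsto\varphi(t,\omega,x)$ on $[0,\infty)$. The map $\varphi$ is a measurable cocycle and is continuous in $x$. Moreover, $\varphi(1,\omega,\cdot)$ maps bounded sets to relatively compact sets.
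\end{theorem}

\begin{proof}
By the splitting property it suffices to work on $[0,1]$. Fix $N\in\mathbb N$ and consider the data with $|x|\le N$ and $c\,(c_F+\hn{\omega}_{\gamma,0,1})\le N$. By Lemma \ref{growth}, a solution on any $[0,t]\subset[0,1]$ is bounded by $M=e^{4(N+N^2)}(1+N)$. Choose $n\in\mathbb N$, independent of these data, such that $h=1/n$ satisfies
\[
N\sqrt h\,\big(1+3c_{D^2G}(1+M)\big)\le1 .
\]
Let $|y|\le M$. By Lemmas \ref{orbit} and \ref{est}, the map $u\mapsto S(\cdot)y+I(u)$ sends the ball $\|u\|\le3(1+M)$ of $W_h(V)$ into itself, and is a contraction there with constant $1/3$. By \eqref{step}, every solution on $[0,h]$ starting at $y$ lies in this ball. So there is exactly one such solution, and it depends on $y$ with Lipschitz constant $3$.

The same holds for the paths $\theta_{kh}\omega$, $k<n$. The values at the times $kh$ stay bounded by $M$, so $n$ steps give a unique solution on $[0,1]$, and it is continuous in $x$. In the last step, \eqref{S} and \eqref{I1} give $|u(1)|_{V_{1/2}}\le h^{-1/2}M+N(2+M)$, which proves the compactness. The cocycle property follows from uniqueness.

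Finally, start the fixed point iteration of each step at $0$. The values of the iterates are obtained as limits of Riemann--Stieltjes sums, so they are measurable in $(\omega,x)$. Thus $\varphi(t,\cdot,\cdot)$ is measurable on the set of data considered. These measurable sets exhaust all data as $N\to\infty$. Since $\varphi$ is continuous in $t$, it is jointly measurable.
\end{proof}

\section{The random attractor for fractional Brownian noise}

Let $H\in(1/2,1)$, and let $Q$ be a nonnegative symmetric operator of trace class with eigenvalues $q_j$ and orthonormal eigenvectors $f_j$. Let $P$ be the law of $\sum_j\sqrt{q_j}\,b_jf_j$ on the space $C_0(\R,V)$ of continuous paths vanishing at zero, where the $b_j$ are independent standard two-sided real fBms with Hurst parameter $H$. The flow $\theta$ preserves $P$ and is ergodic \cite{MS,GS}.

By self-similarity, the change of units \eqref{scale} turns $\omega$ into an fBm with covariance $c_{DG}^2\lambda_1^{-2H}Q$. So it preserves the left hand side of \eqref{small}, and it clearly preserves the notions of Section 2.1. We may therefore keep the normalization \eqref{units}, in which \eqref{small} reads $c_F+\sqrt{\tr Q}<\kappa_H$.

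By Kolmogorov's criterion \cite[Theorem 1.4.1]{K}, $E\hn{b_1}^2_{\beta,-k,k}<\infty$ for all $\beta<H$ and $k\in\mathbb N$. Moreover, $\hn{\omega}^2_{\beta,-k,k}\le\sum_jq_j\hn{b_j}^2_{\beta,-k,k}$. Hence almost every $\omega$ is locally H\"older continuous of every order below $H$. We fix $\gamma=(1+2H)/4\in(1/2,H)$ and put
\[
K_H=\big(E\hn{b_1}_{\gamma,-1,1}^2\big)^{1/2}\ge1,\qquad \kappa_H=\frac1{10\,c\,K_H},
\]
\[
X(\omega)=c\,(c_F+\hn{\omega}_{\gamma,-1,1}),\qquad \xi=4(X+X^2).
\]
Assume \eqref{small}. Then $(EX^2)^{1/2}\le cK_H(c_F+\sqrt{\tr Q})<1/10$, and therefore
\[
m:=E\xi<1/2 .
\]
Let $\Omega$ be the set of paths which are locally H\"older continuous of every order below $H$ and satisfy
\begin{equation}\label{birk}
\lim_{t\to\pm\infty}\frac1t\int_0^t\xi(\theta_r\omega)\,dr=m .
\end{equation}
This is a Borel set, and it has full measure by Birkhoff's theorem. It is $\theta$-invariant because $r\mapsto\xi(\theta_r\omega)$ is locally bounded. By Theorem \ref{wp}, $\varphi$ is a continuous random dynamical system over $\Omega$. We define
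\[
J_k(\omega)=\int_{-k}^0\xi(\theta_r\omega)\,dr,\qquad R(\omega)=1+\sum_{k=1}^\infty e^{J_k(\omega)+1-k},\qquad B(\omega)=\{x\in V:|x|\le R(\omega)\}.
\]
Call a sequence $(t_j,x_j)$ in $\R\times V$ {\em admissible} if $t_j\to\infty$ and $\limsup_j t_j^{-1}\log^+|x_j|\le1/2$. Adding a constant to all $t_j$ does not affect this property.

\begin{lemma}\label{absorb}
The random variable $R$ is finite and tempered. If $(t_j,x_j)$ is admissible and $\omega\in\Omega$, then $\varphi(t_j,\theta_{-t_j}\omega,x_j)\in B(\omega)$ for all large $j$.
\end{lemma}

\begin{proof}
Let $\omega\in\Omega$ and $0<\delta<1/2$. By \eqref{birk} there is $C$ such that $|\int_0^s\xi(\theta_r\omega)\,dr-ms|\le C+\delta|s|$ for all $s\in\R$. Hence
\[
J_k(\theta_t\omega)=\int_{t-k}^t\xi(\theta_r\omega)\,dr\le(m+\delta)k+2\delta|t|+2C .
\]
As $m+\delta<1$, summation gives $R(\theta_t\omega)\le C'e^{2\delta|t|}$ with $C'<\infty$ independent of $t$. Since $\delta$ is arbitrary, $R$ is tempered.

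Now let $t>0$ and $u(s)=\varphi(t+s,\theta_{-t}\omega,x)$ for $-t\le s\le0$. For $k\ge1$ choose $r\in[-k,1-k]$ at which $\xi(\theta_r\omega)$ does not exceed its mean $J_k-J_{k-1}$ over this interval. Since $[-k,1-k]\subset[r-1,r+1]$, Lemma \ref{growth} applies with $X=X(\theta_r\omega)$. It gives
\[
|u(1-k)|\le e^{J_k-J_{k-1}}\big(1+e^{-(1-k-s)}|u(s)|\big),\qquad s=\max\{-k,-t\},\quad 1\le k\le\lceil t\rceil .
\]
Substituting these inequalities into one another, we obtain
\[
|\varphi(t,\theta_{-t}\omega,x)|=|u(0)|\le\sum_{k=1}^{\lceil t\rceil}e^{J_k+1-k}+e^{J_{\lceil t\rceil}-t}|x| .
\]
The sum is at most $R(\omega)-1$. Along an admissible sequence the last term tends to zero, because $J_k/k\to m<1/2$.
\end{proof}

We now come to the main result, which we state in the original units.

\begin{theorem}\label{main}
Let $H\in(1/2,1)$, let $A$, $F$ and $G$ be as at the beginning of Section 3, and assume \eqref{small}. Then, on a $\theta$-invariant Borel set $\Omega$ of full measure, \eqref{eq} generates a continuous random dynamical system $\varphi$, and $\varphi$ has a unique random attractor $\aA$. Moreover, for every $\omega\in\Omega$ and all nonempty sets $D_t\subset V$,
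\begin{equation}\label{attr}
\limsup_{t\to\infty}\frac{\log^+|D_t|}{t}\le\frac{\lambda_1}2
\quad\Longrightarrow\quad
\lim_{t\to\infty}\dist\big(\varphi(t,\theta_{-t}\omega,D_t),\aA(\omega)\big)=0 .
\end{equation}
\end{theorem}

\begin{proof}
As explained above, we may assume \eqref{units}. Put
\[
B_n(\omega)=\overline{\varphi(n,\theta_{-n}\omega,B(\theta_{-n}\omega))},\qquad \aA(\omega)=\bigcap_{n\ge0}B_n(\omega).
\]
Then $B_0=B$, and $B_1(\omega)$ is compact by Theorem \ref{wp}. Let $(t_j,x_j)$ be admissible and $z_j=\varphi(t_j,\theta_{-t_j}\omega,x_j)$. For fixed $n$, apply Lemma \ref{absorb} to $(t_j-n,x_j)$ and $\theta_{-n}\omega$. By the cocycle property, $z_j\in B_n(\omega)$ for all large $j$. Consequently
\begin{equation}\label{star}
\text{$(z_j)$ has a subsequence converging to a point of $\aA(\omega)$.}
\end{equation}
So $\aA(\omega)$ is a nonempty compact subset of $B(\omega)$. If \eqref{attr} failed, there would be an admissible sequence for which $z_j$ stays away from $\aA(\omega)$, contradicting \eqref{star}. In particular $\aA$ attracts every tempered random set.

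To prove measurability, let $z\in V$ and choose $x_n\in B(\theta_{-n}\omega)$, $n\ge1$, with
\begin{equation}\label{near}
|z-\varphi(n,\theta_{-n}\omega,x_n)|\le\dist(z,B_n(\omega))+1/n .
\end{equation}
The sequence $(n,x_n)$ is admissible because $R$ is tempered. By \eqref{star}, $\dist(z,\aA(\omega))\le\sup_n\dist(z,B_n(\omega))$, and the reverse inequality is obvious. Thus, if $(y_l)$ is dense in the unit ball of $V$,
\[
\dist(z,\aA(\omega))=\sup_n\inf_l\big|z-\varphi(n,\theta_{-n}\omega,R(\theta_{-n}\omega)y_l)\big| .
\]
This is measurable in $\omega$, so $\aA$ is a tempered random set.

It remains to prove invariance. Let $t\ge0$. By \eqref{near}, every $z\in\aA(\omega)$ has the form $z=\lim_n\varphi(n,\theta_{-n}\omega,x_n)$ with $(n,x_n)$ admissible. By continuity and \eqref{star},
\[
\varphi(t,\omega,z)=\lim_n\varphi(n+t,\theta_{-n-t}\theta_t\omega,x_n)\in\aA(\theta_t\omega).
\]
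Conversely, every $z'\in\aA(\theta_t\omega)$ has the form
\[
z'=\lim_n\varphi(n,\theta_{t-n}\omega,x_n')=\lim_n\varphi\big(t,\omega,\varphi(n-t,\theta_{t-n}\omega,x_n')\big)
\]
with $(n,x_n')$ admissible. By \eqref{star}, a subsequence of the inner points converges to some $z\in\aA(\omega)$, and then $z'=\varphi(t,\omega,z)$. Uniqueness was noted in Section 2.1.
\end{proof}

\section{Appendix}

We relate Theorem \ref{main} to the formulation in \cite{GGS}, where $F\equiv0$. We use the original units.

\medskip
{\em The solutions.} Let $1/2<\beta<\beta'<H$ and $1-\beta'<\alpha<\beta$. In \cite{CGGS,GGS} the cocycle is defined by the unique continuous solution of \eqref{mild} which satisfies, on each $[0,T]$,
\begin{equation}\label{weight}
|u(r)-u(q)|\le Cq^{-\beta}(r-q)^\beta,\qquad 0<q<r\le T,
\end{equation}
the integral being Z\"ahle's fractional one. Our solution satisfies \eqref{weight}. Indeed, $S(\cdot)x$ does so by the spectral theorem, and $I(u)$ is $\beta$-H\"older continuous by \eqref{young} and Lemma \ref{conv}, used with $\beta'$ in place of $\gamma$.

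In both interpretations, the $i$-th coordinate of the integral in \eqref{mild} is the sum over $j$ of the scalar integrals of $k(r)=e^{-\lambda_i(t-r)}(G(u(r))e_j,e_i)$ against $\zeta=(\omega,e_j)$. For the Young integral this holds because the projections of $\omega$ onto the span of $e_1,\dots,e_n$ converge uniformly and are bounded in a higher H\"older seminorm, so that they converge in the $\gamma$-H\"older seminorm.

Z\"ahle's integral agrees with the Riemann--Stieltjes integral for H\"older functions whose exponents add up to more than one \cite[Theorem 4.2.1]{Z}. So for $0<\delta<t$, in the notation of \cite{Z},
\[
\int_\delta^tk\,d\zeta=(-1)^\alpha\int_\delta^tD^\alpha_{\delta+}k[r]\,D^{1-\alpha}_{t-}\zeta_{t-}[r]\,dr,
\]
where
\[
D^\alpha_{\delta+}k[r]=\frac1{\Gamma(1-\alpha)}\Big(\frac{k(r)}{(r-\delta)^\alpha}+\alpha\int_\delta^r\frac{k(r)-k(q)}{(r-q)^{1+\alpha}}\,dq\Big),
\]
and $D^{1-\alpha}_{t-}\zeta_{t-}$ is bounded and independent of $\delta$. The function $k$ also satisfies \eqref{weight}. Hence $|D^\alpha_{\delta+}k[r]|\le C(r-\delta)^{-\alpha}$ uniformly in $\delta$, and $D^\alpha_{\delta+}k[r]\to D^\alpha_{0+}k[r]$ for each $r>0$ as $\delta\downarrow0$. By uniform integrability the identity extends to $\delta=0$. Thus $\varphi$ is the cocycle of \cite{GGS}.

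\medskip
{\em The hypotheses.} In \cite{GGS} the smallness of $\tr Q$ is expressed through parameters $\mu,\nu,d>0$ and a generic constant $\hat c$, which depends on $S$ and $G$ and whose value is left unspecified. The conditions include
\[
k_1:=\frac{\hat c\mu}{1-\hat c\mu}\in(0,1),\qquad \frac{2(\log(1+k_1)+\nu)}{\lambda_1}\le d<1,\qquad \frac1d=E\Big(1+\frac Y\mu\Big)^p,
\]
where $p>2$ and $Y\ge|\omega(1)|$ is a supremum of H\"older seminorms of the noise. They imply $\hat c\mu<1/2$, $\hat c\mu\le\log(1+k_1)\le d\lambda_1/2$ and $\tr Q=E|\omega(1)|^2\le\mu^2/d$. Therefore
\[
\hat c^{\,2}\tr Q\le\frac{(\hat c\mu)^2}{d}\le\tfrac14\min\{\lambda_1,\lambda_1^2\}\le\tfrac14\lambda_1^{2H}.
\]
This gives \eqref{small} once the generic constant is taken larger than $c_{DG}/(2\kappa_H)$. We make no numerical comparison of the constants. Note that \eqref{small}, unlike the conditions above, involves $G$ only through $c_{DG}$, and that it allows $\tr Q$ to grow with $\lambda_1$.

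\medskip
{\em The attractor.} In \cite{GGS} the attractor is first constructed for the cocycle sampled at stopping times $T_i(\omega)$, $i\in\mathbb Z$, which satisfy $|T_i|\le|i|$ and $\liminf_{i\to-\infty}|T_i|/|i|\ge d$. It is the pullback attractor for the families of sets whose exponential growth rate in $|i|$, as $i\to-\infty$, is less than $\nu$. Since $\nu/d<\lambda_1/2$, all these families are covered by \eqref{attr}. The family $(\aA(\theta_{T_i}\omega))_{i\in\mathbb Z}$ is compact and invariant, and it grows subexponentially. So it is that pullback attractor, and Theorem \ref{main} contains the main theorem of \cite{GGS}.

\begin{thebibliography}{99}\small

\bibitem{ALT} {\sc D. Addona, L. Lorenzi and G. Tessitore}, {\em Young equations with singularities}, Nonlinear Anal. (2024); arXiv:2212.14346.

\bibitem{BGL} {\sc A. Blessing Neam\c{t}u, H. Gao and H. Li}, {\em A semigroup approach for rough partial differential equations with jumps}, arXiv:2610.37401.

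\bibitem{BS} {\sc A. Blessing Neam\c{t}u and T. Seitz}, {\em Existence and regularity of random attractors for stochastic evolution equations driven by rough noise}, J. Dynam. Differential Equations, 37 (2025), pp.~2951--2979.

\bibitem{CG} {\sc Q. Cao and H. Gao}, {\em Wong--Zakai approximation for the dynamics of stochastic evolution equation driven by rough path with Hurst index $H\in(\frac13,\frac12]$}, arXiv:2211.14757.

\bibitem{CGGS} {\sc Y. Chen, H. Gao, M.~J. Garrido-Atienza and B. Schmalfu{\ss}}, {\em Pathwise solutions of SPDEs driven by H\"older-continuous integrators with exponent larger than $1/2$ and random dynamical systems}, Discrete Contin. Dyn. Syst., 34 (2014), pp.~79--98.

\bibitem{CF} {\sc H. Crauel and F. Flandoli}, {\em Attractors for random dynamical systems}, Probab. Theory Related Fields, 100 (1994), pp.~365--393.

\bibitem{DH} {\sc L.~H. Duc and P.~T. Hong}, {\em Asymptotic stability of controlled differential equations. Part I: Young integrals}, arXiv:1905.04945.

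\bibitem{FS} {\sc F. Flandoli and B. Schmalfu{\ss}}, {\em Random attractors for the 3D stochastic Navier--Stokes equation with multiplicative white noise}, Stochastics Stochastics Rep., 59 (1996), pp.~21--45.

\bibitem{GGS} {\sc H. Gao, M.~J. Garrido-Atienza and B. Schmalfu{\ss}}, {\em Random attractors for stochastic evolution equations driven by fractional Brownian motion}, SIAM J. Math. Anal., 46 (2014), pp.~2281--2309. We refer to the version arXiv:1307.6743.

\bibitem{GS} {\sc M.~J. Garrido-Atienza and B. Schmalfu{\ss}}, {\em Ergodicity of the infinite dimensional fractional Brownian motion}, J. Dynam. Differential Equations, 23 (2011), pp.~671--681.

\bibitem{GLT} {\sc M. Gubinelli, A. Lejay and S. Tindel}, {\em Young integrals and SPDEs}, Potential Anal., 25 (2006), pp.~307--326.

\bibitem{JOR} {\sc R.~L. Jones, I.~V. Ostrovskii and J.~M. Rosenblatt}, {\em Square functions in ergodic theory}, Ergodic Theory Dynam. Systems, 16 (1996), pp.~267--305.

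\bibitem{K} {\sc H. Kunita}, {\em Stochastic flows and stochastic differential equations}, Cambridge University Press, 1990.

\bibitem{LCL} {\sc T.~J. Lyons, M. Caruana and T. L\'evy}, {\em Differential equations driven by rough paths}, Lecture Notes in Mathematics, Vol.~1908, Springer, Berlin, 2007.

\bibitem{MN} {\sc B. Maslowski and D. Nualart}, {\em Evolution equations driven by a fractional Brownian motion}, J. Funct. Anal., 202 (2003), pp.~277--305.

\bibitem{MS} {\sc B. Maslowski and B. Schmalfu{\ss}}, {\em Random dynamical systems and stationary solutions of differential equations driven by the fractional Brownian motion}, Stochastic Anal. Appl., 22 (2004), pp.~1577--1607.

\bibitem{SS} {\sc A. Saef and W. Stannat}, {\em Stability of travelling wave solutions to reaction-diffusion equations driven by additive noise with H\"older continuous paths}, arXiv:2501.12944.

\bibitem{YLZ} {\sc Q. Yang, X. Lin and C. Zeng}, {\em Random attractors for rough stochastic partial differential equations}, J. Differential Equations, 371 (2023), pp.~50--82.

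\bibitem{Y} {\sc L.~C. Young}, {\em An inequality of the H\"older type, connected with Stieltjes integration}, Acta Math., 67 (1936), pp.~251--282.

\bibitem{Z} {\sc M. Z\"ahle}, {\em Integration with respect to fractal functions and stochastic calculus. I}, Probab. Theory Related Fields, 111 (1998), pp.~333--374.

\end{thebibliography}
\end{document}
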